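\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[T1]{fontenc}
\usepackage[unicode]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ntt}[dfn]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{fct}[dfn]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of distality for sparse expansions\\
of the integers and the $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

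\begin{document}

\maketitle

\begin{abstract}
Okura proved that $(\Z;<,+,R)$, $(\Qp;+,\cdot,p^\Z)$ and
$(\Qp;+,\cdot,p^\Z,p^R)$ are distal for every almost sparse sequence $R$.
We give a shorter proof. It rests on a distality criterion that needs no
separation of variables, and whose hypothesis is checked by finding the dominant
term of a sum. The same argument shows that $(\Qp;+,\cdot,p^\Z)$ stays distal
when any distal expansion of $(\Z;<,+)$ is copied onto $p^\Z$.
\end{abstract}

\tableofcontents

\section{Introduction}

Distality, defined by Simon \cite{Simon2013}, singles out the NIP theories that
have no stable part. Relations definable in distal structures obey strong
regularity and incidence theorems \cite{CS2018,CGS2020}, which is one reason to
look for new examples.

The basic examples are o-minimal structures, Presburger arithmetic and the
$p$-adic fields, and many others arise from these by naming a discrete set.
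Hieronymi and Nell \cite{HN2017} treated $(\mathbb{R};+,\cdot,2^\Z)$. Tong
\cite{Tong2025} treated $(\Z;<,+,R)$ for sparse $R$ that is eventually periodic
modulo every positive integer, and asked whether periodicity is needed. Okura
\cite{Okura2026} showed that it is not, as part of the following theorem.

\begin{thm*}[Okura]
Let $p$ be a prime and $R$ an almost sparse sequence of integers, and write
$p^X=\{p^x\mid x\in X\}$ for $X\subseteq\Z$. Each of these structures is distal:
\begin{itemize}
\item $(\Z;<,+,R)$;
\item $(\Qp;+,\cdot,p^\Z)$;
\item $(\Qp;+,\cdot,p^\Z,p^R)$.
\end{itemize}
\end{thm*}

Our purpose is to give a simpler proof. In each case a distal structure $\cN$ is
expanded by a set $D$, which carries a distal structure $\cD$ and is the image of
a projection $\lambda$. Distality concerns an indiscernible sequence
$(\overline a_k)$ with a distinguished index $c$, and a parameter set $B$. The
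difficulty lies in the elements $\lambda(t(\overline a_k,B))$, for $t$ a term,
because they depend on both the sequence and the parameters. Okura rewrites them
using terms in $\overline a_k$ alone and terms in $B$ alone. This `variable
separation' is proved by induction on terms for each structure, and is made
uniform by a transfinite construction.

We never compute these elements. Instead, we proceed as follows:
\begin{enumerate}
\item For $k\neq c$, we append them to $\overline a_k$.
\item Distality of $\cD$ provides \emph{some} tuple to append to $\overline a_c$
so that the enlarged sequence is indiscernible.
\item Distality of $\cN$ forces this tuple to be the correct one.
\end{enumerate}
Section~\ref{sec:distality} turns this into a criterion. Besides the distality of
$\cN$ and $\cD$, it has one hypothesis, which speaks only of formulas of $\cN$.
We check it for the integers in Section~\ref{sec:Z} and for $\Qp$ in
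Section~\ref{sec:Qp}. The second check works for any structure on $p^\Z$ that
expands the ordered group. Hence the third assertion of the theorem follows
formally from the first, and no analysis of $p^R$ inside the field is needed.

The outside results we use are the quantifier eliminations of Presburger and
Macintyre, standard consequences of Hensel's lemma, and the distality of
Presburger arithmetic, of $\Qp$ and of colored linear orders. All of these are
also used in \cite{Okura2026}. We do not use any lemma from that paper, or any
known quantifier elimination involving $R$ or $p^\Z$.

Several ideas come from earlier work. The setting of Section~\ref{sec:criterion}
and the choice of $\cD$ in Section~\ref{sec:Z} follow Okura, and our treatment of
parameters from $D$ in Lemma~\ref{lem:insert} is that of Claim~1 in
\cite[Theorem 2.10]{Okura2026}; compare \cite[Proposition 1.17]{ACGZ2022}.
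Hieronymi and Nell \cite{HN2017} already used a distal reduct to carry the
relation between an element and its projection over to the index $c$. The
back-and-forth argument is of a kind familiar from the study of structures with a
new predicate, as in \cite{CZ2001}. Dominant terms are a standard tool, used also
in \cite{Okura2026}. What is new, to our knowledge, is the three-step argument
above and its consequences, Theorems~\ref{thm:criterion} and~\ref{thm:Qp}.

\subsection{Notation}

We work in monster models that are $\kappa$-big for a large cardinal $\kappa$
\cite[Chapter 10]{Hodges1993}. Thus the model, its reducts and the structures
definable in it are $\kappa$-saturated and strongly $\kappa$-homogeneous.
\emph{Small} means of size less than $\kappa$. Languages, tuples, index sets and
parameter sets are small, but may be infinite. Juxtaposition denotes
concatenation or union. A partial map is \emph{$L$-elementary} if it preserves all
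$L$-formulas. When no language is mentioned, types, elementary maps and
indiscernibility refer to the full language.

\section{Distality}\label{sec:distality}

\subsection{Generalities on distality}

Throughout, $I+(c)+J$ is a concatenation of linear orders in which $I$ is
nonempty with no last element and $J$ is nonempty with no first element.

\begin{dfn}\label{dfn:distal}
A structure is \emph{distal} if its monster model has the following property.
Whenever $(\overline a_k)_{k\in I+(c)+J}$ is indiscernible and
$(\overline a_k)_{k\in I+J}$ is indiscernible over a set $B$, the sequence
$(\overline a_k)_{k\in I+(c)+J}$ is indiscernible over $B$.
\end{dfn}

It makes no difference whether the tuples are required to be finite, since
indiscernibility is tested on finite subtuples. For the equivalence with the
other usual definitions, see \cite[Section 1]{ACGZ2022}. Distality is unchanged
if we pass to another language with the same $\emptyset$-definable sets.

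\begin{ntt}
For finite $F\subseteq I+J$, let $I_F$ consist of the elements of $I$ above
$F\cap I$, and $J_F$ of the elements of $J$ below $F\cap J$. Then $I_F+(c)+J_F$ is
again an order of the above kind. Restricting an indiscernible sequence to it
gives a sequence that is indiscernible over the terms indexed by $F$.
\end{ntt}

\begin{fct}\label{fct:base}
The following are distal: the ordered group $(\Z;<,+)$, every infinite linear
order expanded by unary predicates, and the field $\Qp$.
\end{fct}

These structures are dp-minimal by \cite{ADHMS2016}, \cite{Simon2011} and
\cite{DGL2011} respectively, and \cite[Corollary 2.30]{Simon2013} applies to each
of them.

\subsection{Criterion for distality}\label{sec:criterion}

Let $\cN$ be an $L$-structure, and let $\cD$ be a structure whose universe $D$ is
a subset of $N$. We regard $\cD$ as relational, replacing functions by their
graphs. Let $\tN$ be the expansion of $\cN$ by $D$ and the relations of $\cD$.

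\begin{dfn}
A \emph{projection} is a map $\lambda=(\lambda_1,\dots,\lambda_m):N\to D^m$ such
that $\lambda_1$ is the identity on $D$ and, for some formulas $\theta$ and $\rho$
without parameters,
\begin{equation}\label{eq:proj}
\lambda(a)=\overline d\iff
\cD\models\theta(\overline d)\ \text{ and }\ \cN\models\rho(a,\overline d)
\qquad(a\in N,\ \overline d\in D^m).
\end{equation}
\end{dfn}

Fix a projection $\lambda$. We pass to a monster model $\cU$ of $\tN$, with
universe $U$, and keep the names $D$, $\cD$ and $\lambda$ for the interpretations
in $\cU$. A subset of $U$ is \emph{closed} if it is an $L$-substructure that is
closed under $\lambda_1,\dots,\lambda_m$. The least closed set containing a tuple
$\overline a$ is denoted by $\langle\overline a\rangle$. We enumerate it by
listing $t(\overline a)$ for all terms $t$ of $L\cup\{\lambda_1,\dots,\lambda_m\}$.
The terms beginning with some $\lambda_j$ then enumerate
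$\langle\overline a\rangle\cap D$.

\begin{dfn}
Let $\sigma\in\Aut(\cD)$. A \emph{$\sigma$-map} is an $L$-elementary map
$f:M\to U$, with $M$ small and closed, that agrees with $\sigma$ on $M\cap D$. We
say that $\tN$ has the \emph{gluing property} if $f\cup\sigma:M\cup D\to U$ is
$L$-elementary for every $\sigma\in\Aut(\cD)$ and every $\sigma$-map $f$.
\end{dfn}

\begin{lem}\label{lem:commute}
A $\sigma$-map $f:M\to U$ commutes with $\lambda$ and is an embedding in the
language of $\tN$. Its inverse is a $\sigma^{-1}$-map.
\end{lem}

\begin{proof}
Let $a\in M$. Since $\sigma$ preserves $\theta$, $f$ preserves $\rho$, and the two
maps agree on $\lambda(a)$, \eqref{eq:proj} gives $\lambda(f(a))=f(\lambda(a))$.
So $f(M)$ is closed. As $D$ is the set of fixed points of $\lambda_1$, we also get
$a\in D\Leftrightarrow f(a)\in D$. The remaining assertions follow, because
$f=\sigma$ on $M\cap D$.
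\end{proof}

\begin{lem}\label{lem:elementary}
If $\tN$ has the gluing property, then $f\cup\sigma$ is elementary for every
$\sigma$-map $f:M\to U$.
\end{lem}

\begin{proof}
Let $X\subseteq U$ be finite and put $M'=\langle MX\rangle$. The restriction of
$f\cup\sigma$ to the small set $M\cup(M'\cap D)$ is $L$-elementary. By saturation
it extends to an $L$-elementary map on $M'$, and this extension is a $\sigma$-map.
The same argument applies to $f^{-1}$ and $\sigma^{-1}$. By
Lemma~\ref{lem:commute}, the $\sigma$-maps therefore form a back-and-forth system,
so they are all elementary. Taking $X\subseteq D$ shows that every finite part of
$f\cup\sigma$ is contained in one of them.
\end{proof}

The next lemma is the step that replaces variable separation.

\begin{lem}\label{lem:insert}
Suppose that $\cD$ is distal and $\tN$ has the gluing property. Let
$(\overline a_k)_{k\in I+(c)+J}$ be indiscernible. For $k\in I+J$, let
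$\overline d_k$ be tuples from $D$ such that
$(\overline a_k\overline d_k)_{k\in I+J}$ is indiscernible. Then there is a tuple
$\overline d_c$ from $D$ such that $(\overline a_k\overline d_k)_{k\in I+(c)+J}$
is indiscernible.
\end{lem}

\begin{proof}
Let $F\subseteq I+J$ be finite and let $i\in I_F$. Write $\overline a_F$ and
$\overline d_F$ for the concatenations of the tuples indexed by $F$. By
compactness, it is enough to find $\overline d$ with
\begin{equation}\label{eq:insert}
\tp(\overline a_c\overline d/\overline a_F\overline d_F)
=\tp(\overline a_i\overline d_i/\overline a_F\overline d_F).
\end{equation}
Put $M_k=\langle\overline a_k\overline a_F\rangle$. The sequence
$(M_k)_{k\in I_F+(c)+J_F}$ is indiscernible, and $(M_k)_{k\in I_F+J_F}$ is
indiscernible over $\overline d_F$. The same is then true of the tuples
$M_k\cap D$ in the structure $\cD$. Since $\cD$ is distal, $M_i\cap D$ and
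$M_c\cap D$ have the same type over $\overline d_F$ in $\cD$. Choose
$\sigma\in\Aut(\cD)$ that fixes $\overline d_F$ and sends the first tuple to the
second.

The termwise map $f:M_i\to M_c$ is elementary and agrees with $\sigma$ on
$M_i\cap D$, so it is a $\sigma$-map. By Lemma~\ref{lem:elementary},
$f\cup\sigma$ is elementary. It fixes $\overline a_F\overline d_F$ and sends
$\overline a_i$ to $\overline a_c$. Thus $\overline d=\sigma(\overline d_i)$
satisfies \eqref{eq:insert}.
\end{proof}

\begin{thm}\label{thm:criterion}
If $\cN$ and $\cD$ are distal and $\tN$ has the gluing property, then $\tN$ is
distal.
\end{thm}

\begin{proof}
Let $(\overline a_k)_{k\in I+(c)+J}$ and $B$ be as in Definition~\ref{dfn:distal},
and let $i\in I$. We first show that
$\tp(\overline a_i/B)=\tp(\overline a_c/B)$.

For $k\in I+J$, let $\overline d_k$ be the enumeration of
$\langle\overline a_kB\rangle\cap D$ by terms. Then
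$(\overline a_k\overline d_k)_{k\in I+J}$ is indiscernible over $B$. By
Lemma~\ref{lem:insert}, there is $\overline d_c$ such that
$(\overline a_k\overline d_k)_{k\in I+(c)+J}$ is indiscernible. Since $\cN$ is
distal, this sequence is $L$-indiscernible over $B$. In particular, the map
\[
\overline a_i\overline d_iB\longmapsto\overline a_c\overline d_cB
\]
is $L$-elementary. It extends to an $L$-elementary map $f$ on the
$L$-substructure generated by $\overline a_i\overline d_iB$. That substructure is
$\langle\overline a_iB\rangle$, because $\overline d_i$ lists all values of the
$\lambda_j$ on $\langle\overline a_iB\rangle$. As $\overline d_i$ and
$\overline d_c$ have the same type, some $\sigma\in\Aut(\cD)$ sends
$\overline d_i$ to $\overline d_c$. Then $f$ is a $\sigma$-map, so it is
elementary by Lemma~\ref{lem:elementary}. Hence
$\tp(\overline a_i/B)=\tp(\overline a_c/B)$.

Now let $F\subseteq I+J$ be finite, and apply this conclusion to
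$(\overline a_k)_{k\in I_F+(c)+J_F}$ and the set $B\overline a_F$. We get
$\tp(\overline a_i\overline a_F/B)=\tp(\overline a_c\overline a_F/B)$ for
$i\in I_F$. So the whole sequence is indiscernible over $B$.
\end{proof}

\section{\texorpdfstring{$(\Z;<,+)$}{(Z;<,+)} with an almost sparse sequence}
\label{sec:Z}

Sparse predicates go back to Sem\"enov \cite{Semenov1980}. For sequences that are
eventually periodic modulo every positive integer, quantifier elimination is due
to Point \cite{Point2000}, NIP to Lambotte and Point \cite{LP2020}, and distality
to Tong \cite{Tong2025}. The estimate we need from this circle of ideas is
Lemma~\ref{lem:growth}, which we derive directly from the definition.

\subsection{Basic properties of almost sparse sequences}

Let $R$ be a sequence $r_0<r_1<\cdots$ of integers, identified with its range.
Let $S$ and $S^{-1}$ be the successor and predecessor maps of $R$, where
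$S^{-1}(r_0)=r_0$. An \emph{operator} is a function $A:R\to\Z$ that is a
$\Z$-linear combination of the maps $S^z$, $z\in\Z$. `Eventually' means `at all
but finitely many elements of $R$'.

\begin{dfn}\label{dfn:sparse}
$R$ is \emph{almost sparse} if every operator $A$ satisfies the following:
\begin{enumerate}
\item $A$ is eventually positive, eventually negative or eventually zero.
\item If $A$ is eventually positive, then for some $\Delta\geq0$ we eventually
have $A(S^\Delta(r))>r$. Equivalently, $A-S^{-\Delta}$ is eventually positive.
\end{enumerate}
\end{dfn}

This is \cite[Definition 3.2]{Okura2026}, with each pair of operators replaced by
its difference. Assume from now on that $R$ is almost sparse. Let $\cU$ be a
monster model of $(\Z;<,+,R)$ and put $D=R^\cU$.

If $s\in D$ is nonstandard, then the sign of $A(s)$ is the eventual sign of $A$.
The \emph{orbit} $\{S^z(s)\mid z\in\Z\}$ of such an $s$ is a convex subset of $D$
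lying above $\Z$. We put
\[
O(s)=\{x\in U\mid |x|<S^z(s)\text{ for all }z\in\Z\}.
\]

\begin{lem}\label{lem:growth}
Let $s\in D$ be nonstandard. Then $O(s)$ is a convex subgroup of $U$, and
$A(s)>O(s)$ for every eventually positive operator $A$.
\end{lem}

\begin{proof}
Let $A$ be eventually positive and let $x,y\in O(s)$. Applying
Definition~\ref{dfn:sparse}(2) twice, we find $\Delta,\Delta'$ such that
$A-S^{-\Delta}-S^{-\Delta'}$ is eventually positive. Hence
\[
A(s)>S^{-\Delta}(s)+S^{-\Delta'}(s)>|x|+|y|.
\]
This gives the second assertion. Taking $A=S^z$ for each $z$ gives
$x\pm y\in O(s)$. Convexity is clear.
\end{proof}

\subsection{The gluing property}

Take $\cN=(\Z;0,1,+,-,<)$. Let $\cD$ be the linear order $(R;<)$ expanded by the
predicates $R\cap(e+n\Z)$ for $0\leq e<n$. Then $\tN$ has the same
$\emptyset$-definable sets as $(\Z;<,+,R)$. Define
\[
\lambda(x)=(r,r')\iff
\text{$r'$ is the successor of $r$ in $R$, and }\ r\leq\max(x,r_0)<r'.
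\]
The two conditions on the right are formulas of $\cD$ and of $\cN$ respectively,
so $\lambda$ is a projection. We use Presburger's theorem that $\cN$ eliminates
quantifiers once the congruences modulo $n$, for $n\geq2$, are added to the
language \cite[Section 3.1]{Marker2002}.

\begin{prop}\label{prop:Z}
$\tN$ has the gluing property.
\end{prop}

\begin{proof}
Let $f:M\to U$ be a $\sigma$-map. By Presburger's theorem, it suffices to show
that
\[
x=a+\sum_jz_jd_j\quad\text{and}\quad x'=f(a)+\sum_jz_j\sigma(d_j)
\qquad(a\in M,\ z_j\in\Z,\ d_j\in D)
\]
have the same sign and the same residue modulo each $n$. The residues agree
because both $f$ and $\sigma$ preserve residues.

The group $M$ contains $\Z$, and $M\cap D$ is closed under $S(r)=\lambda_2(r)$ and
$S^{-1}(r)=\lambda_1(r-1)$. So $D\setminus M$ is a union of nonstandard orbits.
Absorb into $a$ the summands with $d_j\in M$, and group the others by orbit. Since
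$\sigma$ agrees with $f$ on $M\cap D$ and commutes with $S^{\pm1}$, we obtain
\[
x=a+\sum_{j=1}^{l}A_j(s_j),\qquad x'=f(a)+\sum_{j=1}^{l}A_j(\sigma(s_j)),
\]
where the $A_j$ are operators and $s_1<\dots<s_l$ lie in distinct orbits in
$D\setminus M$. An eventually zero operator contributes nothing to either sum, so
we discard these. If $l=0$, then $x'=f(x)$ and we are done. Otherwise let
$t=\lambda_1(|a|)\in M$. We apply Lemma~\ref{lem:growth} in two cases.
\begin{itemize}
\item Suppose $t<s_l$. Then $S(t)\in M$ lies below the orbit of $s_l$, and
$|a|<S(t)$. So the group $O(s_l)$ contains $a$, as well as $A_j(s_j)$ for $j<l$.
The sign of $x$ is therefore the eventual sign of $A_l$.
\item Suppose $t>s_l$. Then $t$ is nonstandard, and its orbit lies above the orbit
of every $s_j$. So the convex group $O(t)$ contains every $A_j(s_j)$, but it does
not contain $a$, since $|a|\geq t$. The sign of $x$ is therefore the sign of $a$.
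\end{itemize}
By Lemma~\ref{lem:commute}, $\lambda_1(|f(a)|)=\sigma(t)$. Since $\sigma$
preserves the order and permutes the nonstandard orbits, the same case applies to
$x'$ and yields the same sign.
\end{proof}

\subsection{Distality}

\begin{thm}\label{thm:Z}
If $R$ is almost sparse, then $(\Z;<,+,R)$ is distal.
\end{thm}

\begin{proof}
Both $\cN$ and $\cD$ are distal by Fact~\ref{fct:base}. Apply
Proposition~\ref{prop:Z} and Theorem~\ref{thm:criterion}.
\end{proof}

\section{\texorpdfstring{$(\Qp;+,\cdot,p^\Z)$ and its expansions}
{(Qp;+,x,pZ) and its expansions}}\label{sec:Qp}

\subsection{Facts and brief history}

The field $\Qp$ with the cross-section $z\mapsto p^z$ was already studied by Ax
and Kochen \cite{AK1966}. Mariaule proved quantifier elimination
\cite{Mariaule2017} and NIP \cite{Mariaule2018} for $(\Qp;+,\cdot,p^\Z)$. We need
only classical facts about the pure field. Let $v$ be the $p$-adic valuation, and
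let $P_n$ be the group of nonzero $n$-th powers.

\begin{fct}\label{fct:Qp}
The field $\Qp$ has the following properties.
\begin{enumerate}
\item The relation $v(x)\leq v(y)$ is $\emptyset$-definable.
\item For each $n\geq2$, the group $P_n$ has finitely many cosets in $\Qp^\times$,
each containing an integer, and $1+p^m\Z_p\subseteq P_n$ for some $m$.
\item \textup{(Macintyre \cite{Macintyre1976})} $\Qp$ eliminates quantifiers in
the language of rings with predicates for the $P_n$, $n\geq2$.
\end{enumerate}
\end{fct}

The first two items are standard consequences of Hensel's lemma.

\subsection{The gluing property}

Let $\cZ$ be any expansion of $(\Z;<,+)$, and let $p^\cZ$ be its copy on the set
$p^\Z$ under $z\mapsto p^z$. Take $\cN=(\Qp;0,1,+,-,\cdot,{}^{-1})$, with
$0^{-1}=0$, and take $\cD=p^\cZ$. We denote $\tN$ by $(\Qp;+,\cdot,p^\cZ)$. Define
$\pi(x)=p^{v(x)}$ for $x\neq0$, and $\pi(0)=1$. For $x\neq0$ and $d\in p^\Z$, we
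have $\pi(x)=d$ if and only if $v(x)=v(d)$. So $\pi$ is a projection, by
Fact~\ref{fct:Qp}(1).

In the monster model $\cU$, the set $D$ is a subgroup of $U^\times$, which $v$
maps isomorphically onto the value group. The value group has $\Z$ as a convex
subgroup. The map $\pi:U^\times\to D$ is a homomorphism that preserves $v$. Every
automorphism of $\cD$ is multiplicative, preserves the order given by $v$, and
fixes $p$.

\begin{prop}\label{prop:Qp}
$(\Qp;+,\cdot,p^\cZ)$ has the gluing property.
\end{prop}

\begin{proof}
Let $f:K\to U$ be a $\sigma$-map, so that $K$ is a subfield closed under $\pi$. By
Macintyre's theorem, it suffices to show that
\[
x=\sum_{j=1}^{l}a_jg_j\quad\text{and}\quad
x'=\sum_{j=1}^{l}f(a_j)\sigma(g_j)\qquad(a_j\in K,\ g_j\in D)
\]
are either both zero, or both nonzero and in the same coset of each $P_n$.

If $g_i/g_j\in K$, then $f$ and $\sigma$ agree on $g_i/g_j$, so we can merge the
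$i$-th and $j$-th terms in both sums at once. We may therefore assume that
$g_i/g_j\notin K$ for $i\neq j$, and that all $a_j$ are nonzero. If $l=0$, then
$x=x'=0$, so assume $l\geq1$.

Put $h_j=\pi(a_jg_j)=\pi(a_j)g_j$. For $i\neq j$, the quotient $h_i/h_j$ is not in
$K$, so it is not a standard power of $p$. Hence $v(h_i)-v(h_j)\notin\Z$. After
renumbering, $v(h_j)>v(p^mh_1)$ for all $j>1$ and all $m\in\Z$. These inequalities
are preserved by $\sigma$, and $\pi(f(a_j)\sigma(g_j))=\sigma(h_j)$ by
Lemma~\ref{lem:commute}. Thus the first term dominates in both sums:
\[
x=a_1g_1(1+\varepsilon),\qquad x'=f(a_1)\sigma(g_1)(1+\varepsilon'),
\qquad\text{with }v(\varepsilon),v(\varepsilon')>\Z.
\]
In particular, $x$ and $x'$ are nonzero.

Fix $n\geq2$ and compare the factors modulo $P_n$. By Fact~\ref{fct:Qp}(2), both
$1+\varepsilon$ and $1+\varepsilon'$ lie in $P_n$. By the same fact, each coset of
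$P_n$ is $\emptyset$-definable in the field, so $f(a_1)\in a_1P_n$. Finally,
$g_1=p^eg^n$ for some $0\leq e<n$ and $g\in D$, so
$\sigma(g_1)=p^e\sigma(g)^n\in g_1P_n$. Hence $x'\in xP_n$.
\end{proof}

\subsection{Distality}

\begin{thm}\label{thm:Qp}
If $\cZ$ is a distal expansion of $(\Z;<,+)$, then $(\Qp;+,\cdot,p^\cZ)$ is
distal.
\end{thm}

\begin{proof}
The field $\Qp$ is distal by Fact~\ref{fct:base}, and $\cD\cong\cZ$. Apply
Proposition~\ref{prop:Qp} and Theorem~\ref{thm:criterion}.
\end{proof}

\begin{cor}\label{cor:Qp}
$(\Qp;+,\cdot,p^\Z)$ is distal, and so is $(\Qp;+,\cdot,p^\Z,p^R)$ for every
almost sparse sequence $R$.
\end{cor}

\begin{proof}
The copies of $<$ and $+$ on $p^\Z$ are $\emptyset$-definable in
$(\Qp;+,\cdot,p^\Z)$. So the two structures have the same $\emptyset$-definable
sets as $(\Qp;+,\cdot,p^\cZ)$ for $\cZ=(\Z;<,+)$ and $\cZ=(\Z;<,+,R)$
respectively. These choices of $\cZ$ are distal by Fact~\ref{fct:base} and
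Theorem~\ref{thm:Z}, so Theorem~\ref{thm:Qp} applies.
\end{proof}

Theorem~\ref{thm:Z} and Corollary~\ref{cor:Qp} together give the theorem stated in
the introduction.

\begin{rmk}
Theorem~\ref{thm:Qp} is a distal counterpart, for $\Qp$ with its cross-section, of
results showing that NIP is preserved when the value group or another stably
embedded set is enriched; see Jahnke and Simon \cite{JS2020}.
\end{rmk}

\end{document}
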